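# Omitting types in infinitary [0,1]-valued logic by a single limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Eagle's omitting types theorem for countable fragments of infinitary $[0,1]$-valued logic. It covers function symbols and discontinuous formulas directly. We choose a sequence of models of the theory, pass to a subsequence along which every formula converges, and read the required model off the limit. The only theorem used is Bolzano–Weierstrass.

## 1. Introduction

### Known results

The omitting types theorem goes back to Henkin [10] and Orey [14]. Keisler [11] proved it for countable fragments of $\mathcal L_{\omega_1,\omega}$, and Morley [13] derived that version from the Baire category theorem. Eagle [6, Theorem A] proved it for an infinitary logic of metric structures in which countable suprema are unrestricted, so that formulas may be discontinuous. He reports that Caicedo obtained the result independently in unpublished work.

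The three closest proofs that we know are the following.

* **Eagle [6, §4].** He constructs a complete sequence of open covers of a space of structures. A Łoś-type theorem for special ultraproducts shows that the space is Čech-complete, hence Baire. He then characterizes principal types topologically, proves that certain projections are open using the Löwenheim–Skolem theorem, and extracts a model by the Tarski–Vaught test.

* **Hallbäck, Malicki and Tsankov [8, §3.2].** They give a shorter proof of a differently formulated theorem, for the smaller logic in which infinitary connectives apply only to formulas with a common modulus of continuity. They show that the types enumerating a model form a dense $G_\delta$ in a compact type space. They use the compactness theorem for finitary continuous logic, the Tarski–Vaught test, the Löwenheim–Skolem theorem, an open projection lemma and Baire category.

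* **Aubone, Dueñez and Iovino [1, Theorem B].** They work with more general real-valued structures, which need no metric. They show that "Henkin types" are exactly the types of term structures, prove that these form a Čech-complete space, and apply Baire category. Their hypothesis is that certain sets have empty interior in that space. To obtain Eagle's statement one must still derive this hypothesis from non-principality and pass to a metric quotient.

For infinitary logic with uniformly continuous formulas, there are also omitting types theorems of Ben Yaacov and Iovino [4], proved by forcing, and of Bejarano [3].

### What is new

The theorem is Eagle's. What we offer is a direct proof of its full statement that needs no space of models or types, and hence no proof that such a space is complete. It also needs no ultraproduct, logical compactness, Löwenheim–Skolem theorem, Tarski–Vaught test, forcing relation or model existence theorem.

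The reason is that a pointwise limit of truth values in models of $T$ automatically respects the finitary connectives, the pseudometric axioms, the moduli of continuity and $T$ itself. Only two things must be arranged:

1. each supremum is approached by its instances;
2. each tuple of terms fails each type.

Both are secured by imposing strict inequalities one at a time. No step of the construction is spent on deciding truth values.

The ingredients have precedents. The recursion is Henkin's, and it is also the recursion behind the Baire category theorem. Using variables as witnesses while preserving countably many suprema comes from Rasiowa and Sikorski [15]. Finite satisfiable sets of inequalities serve as conditions in [4] and [7], and related constructions appear in [9] and [2]. Limits of truth values along a sequence of models occur inside Eagle's proof of Čech-completeness. That a valuation respecting suprema yields a model is used in both [8] and [1].

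## 2. Definitions and statement

We use the setting of [6].

**Structures.** A *metric signature* $S$ consists of function and predicate symbols, each with an arity and a modulus $\delta:\mathbb Q\cap(0,1)\to\mathbb Q\cap(0,1)$. Constants are functions of arity $0$. An *$S$-structure* is a nonempty metric space $(M,d)$ with $d\le 1$, not necessarily complete, with interpretations $f:M^n\to M$ and $P:M^n\to[0,1]$ of the symbols. Each symbol obeys its modulus:

$$
\max_i d(a_i,b_i)<\delta(\varepsilon)\quad\Longrightarrow\quad d(f(\bar a),f(\bar b))\le\varepsilon,\quad\text{respectively}\quad |P(\bar a)-P(\bar b)|\le\varepsilon. \tag{U}
$$

**Formulas.** Fix a countably infinite set of variables. Formulas are built from the atomic formulas $d(s,t)$ and $P(\bar t)$ and the rational constants in $[0,1]$ by the operations

$$
\varphi\to\psi,\qquad \sup_{i<\omega}\varphi_i,\qquad \sup_x\varphi .
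$$

Each formula must have finitely many free variables. The value of $\varphi\to\psi$ is $\min(1,\,1-\varphi+\psi)$, and suprema have their usual meaning. From $\to$ and $0$ one defines $\neg\varphi=1-\varphi$, $\vee=\max$ and $\wedge=\min$. A formula is *satisfied* when its value is $1$.

We write $\varphi(t/x)$ for substitution, renaming bound variables when necessary. As usual, its value is the value of $\varphi$ with $x$ set to the value of $t$. Substitution does not change the *rank* of a formula, that is, the ordinal height of its formation tree.

A *fragment* is a set of formulas that contains the atomic formulas and the rational constants, and is closed under $\to$, $\sup_x$, substitution of terms and subformulas. (See Remark 1 on the last requirement.)

**Types.** Let $L$ be a fragment, $T$ a set of $L$-sentences, and $\Sigma(\bar x)$ a set of $L$-formulas in a finite tuple $\bar x$. A structure *omits* $\Sigma$ if none of its tuples satisfies every formula of $\Sigma$.

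Following [6, Definition 4.10], $\Sigma$ is *principal over $T$* if there are a formula $\theta(\bar y)\in L$, a tuple of terms $\bar t(\bar y)$ and a rational $r\in(0,1)$ such that

$$
T\cup\{\theta(\bar y)\}\ \text{is satisfiable}\qquad\text{and}\qquad T\cup\{\theta(\bar y)\ge r\}\models\Sigma(\bar t(\bar y)).
$$

> **Theorem (Eagle).** Let $L$ be a countable fragment and $T$ a satisfiable $L$-theory. For each $n<\omega$, let $\Sigma_n(\bar x_n)\subseteq L$ be non-principal over $T$. Then $T$ has a countable model omitting every $\Sigma_n$.

The lengths of the tuples $\bar x_n$ may vary with $n$.

## 3. Proof

There are only countably many terms, because $d(t,t)\in L$ for every term $t$.

A *point* $p$ is a model of $T$ together with an assignment of its elements to all the variables. Write $\varphi[p]$ for the value of $\varphi$ at $p$.

A *condition* is a finite set of strict inequalities $\varphi>r$, with $\varphi\in L$ and $r\in\mathbb Q\cap[0,1)$, that hold together at some point. The empty set is a condition, since $T$ is satisfiable.

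The *instances* of $\sup_i\varphi_i$ are the formulas $\varphi_i$. The *instances* of $\sup_x\varphi$ are the formulas $\varphi(t/x)$, for $t$ a term. Call a formula of either kind a *supremum*. An instance $\chi$ of a supremum $\psi\in L$ belongs to $L$, has smaller rank than $\psi$, and satisfies $\chi[p]\le\psi[p]$ at every point.

### Step 1. Two ways to extend a condition

**Lemma.** *Let $C$ be a condition.*

**(a)** *For every supremum $\psi\in L$ and integer $m\ge1$, there is an instance $\chi$ of $\psi$ such that $C\cup\{(\psi\to\chi)>1-\frac1m\}$ is a condition.*

**(b)** *For every $n$ and every tuple of terms $\bar t$ of the length of $\bar x_n$, there are $\sigma\in\Sigma_n$ and a rational $\eta>0$ such that $C\cup\{\neg\sigma(\bar t)>\eta\}$ is a condition.*

*Proof.* Let $C$ hold at the point $p$.

(a) The new inequality says that $\chi>\psi-\frac1m$. If $\psi=\sup_i\varphi_i$, then some $\chi=\varphi_i$ satisfies it at $p$.

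If $\psi=\sup_x\varphi$, choose an element $b$ such that setting $x$ to $b$ gives $\varphi$ a value greater than $\psi[p]-\frac1m$. Take a variable $y$ that is not free in $\psi$ or in $C$, and reassign $y$ to $b$. Then $C$ still holds, the value of $\psi$ is unchanged, and $\chi=\varphi(y/x)$ satisfies the new inequality.

(b) Write $C=\{\varphi_j>r_j: j<\ell\}$. Choose rationals $q_j$ and a rational $\varepsilon\in(0,1)$ with $r_j+\varepsilon<q_j\le\varphi_j[p]$ for all $j$. Put

$$
\theta=\bigwedge_{j<\ell}(q_j\to\varphi_j)\in L,
$$

with $\theta=1$ if $C$ is empty. Then $\theta[p]=1$. Since $\theta$, $\bar t$ and $1-\varepsilon$ do not witness that $\Sigma_n$ is principal, there are a point $p'$ and $\sigma\in\Sigma_n$ with

$$
\theta[p']\ge1-\varepsilon\qquad\text{and}\qquad\sigma(\bar t)[p']<1 .
$$

The first inequality gives $\varphi_j[p']\ge q_j-\varepsilon>r_j$ for all $j$, so $C$ holds at $p'$. The second gives $\neg\sigma(\bar t)[p']>\eta$ for some rational $\eta>0$. ∎

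### Step 2. The limit

List the countably many pairs $(\psi,m)$ and $(n,\bar t)$ of the Lemma. Apply the Lemma to each in turn, obtaining conditions $\varnothing=C_0\subseteq C_1\subseteq\cdots$. Choose a point $p_k$ at which $C_k$ holds. Every inequality that was added holds at $p_k$ for all large $k$.

Since $L$ is countable, Bolzano–Weierstrass and a diagonal argument let us pass to a subsequence along which

$$
v(\varphi)=\lim_k\varphi[p_k]
$$

exists for every $\varphi\in L$. Then:

**(A)** For every supremum $\psi\in L$, we have $v(\psi)=\sup\{v(\chi):\chi\text{ is an instance of }\psi\}$.

**(B)** For all $n$ and $\bar t$, there is $\sigma\in\Sigma_n$ with $v(\sigma(\bar t))<1$.

For (A), every instance has $v(\chi)\le v(\psi)$, and the instance chosen for $(\psi,m)$ has $v(\chi)\ge v(\psi)-\frac1m$. For (B), the $\sigma$ and $\eta$ chosen for $(n,\bar t)$ give $v(\sigma(\bar t))\le1-\eta$.

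### Step 3. The model

On the set of terms, $\rho(s,t)=v(d(s,t))$ is a pointwise limit of pseudometrics bounded by $1$, so it is such a pseudometric. Let $M$ be its metric quotient, and write $[t]$ for the class of $t$. Define

$$
f^M([t_1],\dots,[t_n])=[f(\bar t)],\qquad P^M([t_1],\dots,[t_n])=v(P(\bar t)).
$$

Suppose that $\max_i\rho(s_i,t_i)<\delta(\varepsilon)$, where $\delta$ is the modulus of $f$ or of $P$. The same strict inequality holds at $p_k$ for all large $k$. Applying (U) there and taking limits gives

$$
\rho(f(\bar s),f(\bar t))\le\varepsilon,\qquad\text{respectively}\qquad|v(P(\bar s))-v(P(\bar t))|\le\varepsilon .
$$

If every $\rho(s_i,t_i)$ is $0$, this holds for every $\varepsilon$. So the interpretations are well defined and obey (U), and $M$ is a countable $S$-structure.

Assign $[x]$ to each variable $x$, so that each term $t$ has value $[t]$. Let $\varphi^M$ be the value of $\varphi$ under this assignment. We show by induction on rank that

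$$
\varphi^M=v(\varphi)\qquad\text{for all }\varphi\in L .
$$

For atomic formulas and rational constants this holds by definition. It passes through $\to$ because $(a,b)\mapsto\min(1,1-a+b)$ is continuous. If $\psi$ is a supremum and $\chi$ ranges over its instances, then

$$
\psi^M=\sup_\chi\chi^M=\sup_\chi v(\chi)=v(\psi).
$$

The first equality is the definition when $\psi=\sup_i\varphi_i$. When $\psi=\sup_x\varphi$, it holds because every element of $M$ is the value of a term. The second equality is the induction hypothesis, and the third is (A).

Each sentence of $T$ has value $1$ at every $p_k$, so $M\models T$. Each tuple of $M$ is the value of a tuple of terms, so $M$ omits every $\Sigma_n$ by (B). This proves the Theorem. ∎

## 4. Remarks on the strength of the statement

The proof above is complete. The first two remarks show that our reading of the definitions in [6] is necessary. The third recovers a strengthening noted there.

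**Remark 1 (subformulas).** Closure under subformulas is part of the usual notion of a fragment [8, 11]. It is not listed in the definition in the arXiv version of [6], but the inductions there use it, and the theorem is false without it.

To see this, take unary predicates $P_{n,i}$ for $n,i<\omega$, and let

$$
\tau=\sup_x\,\sup_n\,\inf_i P_{n,i}(x),
$$

where $\inf$ abbreviates $\neg\sup\neg$. Let $L$ be generated by $\tau$, the atomic formulas and the rational constants under $\to$, $\sup_x$ and substitution only. Let $T$ consist of $\tau$ and the finitary sentences saying that each $P_{n,i}$ is $\{0,1\}$-valued. Every model of $T$ realizes one of the types $\Sigma_n=\{P_{n,i}(x):i<\omega\}$.

Yet no $\Sigma_n$ is principal. Suppose that $\theta\in L$ has value $1$ at some point. Outside its occurrences of $\tau$, it mentions only finitely many predicates. Choose $k>n$ larger than all their indices. Redefine $P_{n,k}$ to be constantly $0$ and every $P_{k,i}$ to be constantly $1$. The result is a model of $T$ in which $\theta$ still has value $1$ and nothing realizes $\Sigma_n$.

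**Remark 2 (terms).** The terms in the definition of principality are due to Keisler and Miller [12] and to Caicedo and Iovino [5]. Theorem A of [6] is stated with this definition. For signatures without function symbols, [6, Definition 4.6] also gives a variant that requires $\bar y=\bar t=\bar x$.

For types in one variable in a purely relational signature, the two definitions agree: apply $\sup$ to the extra variables of $\theta$ and increase $r$ slightly.

In general the terms cannot be dropped, even in the empty signature. Let $L$ be the finitary fragment and $T$ the theory of the metric space $[0,1]$. Every model realizes $\Sigma=\{\neg d(x_1,x_2)\}$. But models of $T$ have no isolated points, and finitary formulas are continuous. So if $\theta(a_1,a_2)=1$ and $r<1$, then $\theta\ge r$ at some pair of distinct points. Thus $\Sigma$ is not principal in the term-free sense. It is principal in the sense of Section 2, through $\bar t=(y,y)$.

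**Remark 3 (more types).** Eagle [6, Remark 4.11] observes that, under Martin's axiom for countable partial orders, fewer than $2^{\aleph_0}$ non-principal types can be omitted together. Our proof gives this too. The conditions form a countable partial order. By the Lemma, for each pair $(\psi,m)$ or $(n,\bar t)$, the conditions containing an inequality of the required form are dense. Take a filter meeting all these dense sets. Being countable and directed, it has a cofinal chain $C_0\subseteq C_1\subseteq\cdots$. Use this chain in Step 2. The rest of the proof is unchanged.
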